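\documentclass[twocolumn,amsmath,amssymb,pre]{revtex4-1}

\newcommand{\ec}{\epsilon_{\rm crit}}
\newcommand{\te}{\tilde\epsilon}
\newcommand{\Hl}{H_{\rm loc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Bosonic Josephson effect in the interacting Fano-Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two Bose-Einstein condensates that exchange particles through a quantum dot with repulsive on-site interaction. The dot also couples to gapless continua of excited reservoir modes. We prove that, in the thermodynamic limit, the quantum dynamics after a sudden connection reduces to frictionless Josephson equations. Their coupling energy is the ground-state energy of the coherently driven dot. This holds for every positive interaction, every gate potential and every strength of the coupling to the continua. The slow Josephson oscillation of the non-interacting model therefore survives the interaction, but its two dynamical regimes do not: the fast oscillation and the sign reversal of the characteristic frequency disappear. We obtain the frequency from a cubic equation with an explicit error bound, also at the critical gate potential.
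\end{abstract}

\maketitle

\section{Introduction}

Cold atoms make it possible to study transport between two reservoirs \cite{Krinner} and coherent tunneling between two Bose-Einstein condensates (BECs) \cite{Albiez}. Engelhardt, Schaller and Brandes \cite{ESB} proposed to control such a Josephson current by the gate potential of a bosonic quantum dot placed between the condensates. They solved the non-interacting Fano-Anderson model of this transistor and found two dynamical regimes. They left open whether the current is stable against interactions on the dot.

Related work covers parts of this question. Josephson currents between ideal Bose gases were derived rigorously for a linear contact \cite{Kanda}. Weakly interacting condensates were treated with tunneling Hamiltonians \cite{Meier,Uchino}, and a two-level dot was added to a two-mode junction in Ref.~\cite{Bausmerth}. For the interacting dot with a continuum, the equilibrium phases are known numerically \cite{Lee,Warnes}, and many-particle bound states of boson impurity models were analyzed in Ref.~\cite{Shi}. Relaxation has been proven for spin-boson models with weak coupling \cite{DK} or small tunneling element \cite{KMS}. To our knowledge, none of these works determines the Josephson dynamics of the interacting model.

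Here we determine it in the thermodynamic limit, without a mean-field or Markov approximation and without expanding in the interaction or in the coupling to the continua. The central step is to show that the driven interacting dot always returns to its ground state. This is false for the non-interacting dot below the critical gate potential, so the proof has to use the interaction.

We use several established tools: the pull-through formula \cite{BFS}, displaced Fock representations \cite{Arai}, the Lee-Yang method of zero-free polynomials \cite{LS,BB}, and the classical limit of coherent states \cite{Hepp}. The idea that a nonlinearity forces a localized excitation to radiate also underlies the attraction theorems for classical fields of Ref.~\cite{Komech}.

The article is organized as follows. Section~\ref{sec:system} recalls the non-interacting result and defines the model. In Sec.~\ref{sec:dynamics}, we state the main result and discuss the current. In Sec.~\ref{sec:long}, we prove the relaxation of the dot. The appendices contain the remaining derivations.

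\section{The system and basics}
\label{sec:system}

\subsection{The Josephson effect without interactions}

Let the condensates $\alpha=L,R$ have initial occupations $n_\alpha$ and phase difference $\Delta\phi=\phi_R-\phi_L$. For equal tunneling elements $t_0$, the slow current found in Ref.~\cite{ESB} is
\begin{align}
I_J(t)={}&\Omega_J\sqrt{n_Ln_R}\,\sin\Delta\phi\,\cos\Omega_Jt\nonumber\\
&-\tfrac12\Omega_J(n_R-n_L)\sin\Omega_Jt ,\label{eq:sine}\\
\Omega_J\approx{}&-2t_0^2/\te,\qquad \te=\epsilon-\ec .\label{eq:free}
\end{align}
Here $\epsilon$ is the gate potential, and $-\ec$ is the Lamb shift due to the excited modes. Regime I is $\te>0$. In regime II, $\te<0$, the frequency has the opposite sign and a small imaginary part, and an undamped fast oscillation is superimposed. Near $\te=0$ the approximation fails.

\subsection{Our model}

The dot mode $d$, with $n=d^\dagger d$, couples to the condensate modes $c_\alpha$ and to two continua with tunnel rates $\Gamma_\alpha(\omega)$. At each frequency only one combination $a(\omega)$ of the two continua couples to the dot, with amplitude $v=[(\Gamma_L+\Gamma_R)/2\pi]^{1/2}$. We drop the other combination. With $a(f)=\int_0^\infty\bar f a\,d\omega$ and $H_f=\int_0^\infty\omega\,a^\dagger a\,d\omega$, the Hamiltonian is
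\begin{align}
H_{\rm tot}={}&\epsilon n+\tfrac U2n(n-1)+H_f-[d^\dagger a(v)+\text{h.c.}]\nonumber\\
&+\sum_\alpha\big[\omega_{0,\alpha}c_\alpha^\dagger c_\alpha+\tfrac{\kappa_\alpha}2c_\alpha^{\dagger2}c_\alpha^2\big]\nonumber\\
&-\sum_\alpha t_\alpha(d^\dagger c_\alpha+\text{h.c.}).
\end{align}
For $U=\kappa_\alpha=0$ this is the model of Ref.~\cite{ESB}, up to $d\to-d$. We take $U>0$ throughout. We assume that $v$ is continuous and positive for $\omega>0$, and that
\begin{equation}
\ec=\int_0^\infty\frac{v^2}\omega d\omega<\infty,\qquad
\int_0^\infty v^2e^{b\omega}d\omega<\infty
\label{eq:assume}
\end{equation}
for some $b>0$. This includes the rates $\Gamma_\alpha\propto\omega^\eta e^{-\omega/\omega_c}$ of Ref.~\cite{ESB} for all $\eta>0$.

Initially, the dot and the continua are empty, and the condensates are in coherent states with amplitudes $\sqrt{n_\alpha}e^{-i\phi_\alpha}$. We denote the evolved state by $\Psi_t$. The Josephson current is
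\begin{equation}
I(t)=\frac d{dt}\av{c_R^\dagger c_R}=-2t_R\,\im\av{c_R^\dagger d}.
\label{eq:I}
\end{equation}

At fixed density, $n_\alpha$ grows like the volume and $t_\alpha^2$ decreases like its inverse. The thermodynamic limit is thus $g\to0$ with
\begin{gather}
t_\alpha=g\theta_\alpha,\qquad \sqrt{n_\alpha}e^{-i\phi_\alpha}=x_\alpha(0)/g,\nonumber\\
\omega_{0,\alpha}=g^2\mu_\alpha,\qquad \kappa_\alpha=g^4u_\alpha ,
\end{gather}
where $\theta_\alpha>0$ and $\theta_L^2+\theta_R^2=1$. The second line allows a bias and a charging energy that compete with the Josephson coupling. Both may vanish. The parameters $\epsilon$, $U$ and $v$ are kept fixed. We write $\hat x_\alpha=gc_\alpha$, and $s=g^2t$ is the slow time.

\subsection{The driven dot}
\label{sec:dot}

Replacing $\theta\cdot\hat x=\sum_\alpha\theta_\alpha\hat x_\alpha$ by a complex number $z$ gives
\begin{align}
H(z)&=\epsilon n+\tfrac U2n(n-1)+H_f-d^\dagger B-B^\dagger d,\nonumber\\
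B&=z+a(v).
\end{align}
By gauge invariance, the bottom $e(h)$ of its spectrum depends only on $h=|z|$. In appendix~\ref{app:energy} we show that $e$ is real analytic for $h>0$. We define
\begin{equation}
\chi(h)=-\frac{e'(h)}{2h},\qquad m(z)=\chi(|z|)\,z .
\end{equation}
The same appendix shows that $\chi$ is positive and non-increasing, and that $\chi\le1/\te$ if $\te>0$. Moreover, if $m_0$ is the positive root of
\begin{equation}
Um_0^3+\te\,m_0=h,
\label{eq:cubic}
\end{equation}
then
\begin{equation}
\left(\frac{m(h)}{m_0}-1\right)^2\le\frac{U(4m_0^2+1)}{8hm_0}.
\label{eq:error}
\end{equation}

\section{Dynamics of the Bose-Einstein condensate}
\label{sec:dynamics}

\subsection{Effective Hamiltonian}

Consider the classical Hamilton function
\begin{align}
\mathcal H_{\rm eff}(x)&=W(x)+e(|\theta\cdot x|),\nonumber\\
W(x)&=\sum_\alpha\big(\mu_\alpha|x_\alpha|^2+\tfrac12u_\alpha|x_\alpha|^4\big).
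\end{align}
With $z=\theta\cdot x$, its equations of motion are
\begin{equation}
i\frac{dx_\alpha}{ds}=(\mu_\alpha+u_\alpha|x_\alpha|^2)x_\alpha-\theta_\alpha m(z).
\label{eq:JE}
\end{equation}
We express their solution through $x_\alpha(s)=g\sqrt{n_\alpha(s)}e^{-i\phi_\alpha(s)}$. The associated current is
\begin{align}
I_J&=-2t_Lt_R\,\chi(h)\sqrt{n_Ln_R}\,\sin\Delta\phi,\label{eq:CPR}\\
h^2&=t_L^2n_L+t_R^2n_R+2t_Lt_R\sqrt{n_Ln_R}\cos\Delta\phi,\nonumber
\end{align}
where all quantities are evaluated at time $s$. As a function of $s$, $I_J$ does not depend on $g$.

Our main result is the following. \emph{Let $U>0$, let $\epsilon$ be any real number, and suppose that the solution of Eq.~\eqref{eq:JE} has $z(s)\neq0$ for $0\le s\le s_1$. Then, as $g\to0$,}
\begin{align}
\sup_{0\le s\le s_1}\big\|[\hat x_\alpha-x_\alpha(s)]\Psi_{s/g^2}\big\|&\to0,\label{eq:main1}\\
\int_0^{s_1}\big|I(s/g^2)-I_J(s)\big|\,ds&\to0.\label{eq:main2}
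\end{align}
The proof consists of the relaxation property of Sec.~\ref{sec:long} and the separation of time scales in appendix~\ref{app:JE}.

The modulus in Eq.~\eqref{eq:main2} stands inside the integral. The statement thus concerns the full current, and it excludes any persistent fast oscillation. Since $h$ depends on $\Delta\phi$, the current-phase relation \eqref{eq:CPR} is in general not sinusoidal.

\subsection{Low-frequency current}

For $\mu_\alpha=u_\alpha=0$, Eq.~\eqref{eq:JE} conserves the dark amplitude $\theta_Lx_R-\theta_Rx_L$ and gives $i\dot z=-\chi(|z|)z$. Hence $h$ is constant, and $s_1$ is arbitrary whenever $z(0)\ne0$. The amplitude $z$ rotates as $e^{-i\Omega_Jt}$, with
\begin{equation}
\Omega_J=-(t_L^2+t_R^2)\,\chi(h).
\label{eq:Omega}
\end{equation}
For $t_L=t_R=t_0$, inserting this solution into Eq.~\eqref{eq:CPR} gives exactly Eq.~\eqref{eq:sine}. The interaction therefore leaves the waveform unchanged and replaces the frequency \eqref{eq:free} by Eq.~\eqref{eq:Omega}.

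Equations~\eqref{eq:cubic} and \eqref{eq:error} give $\Omega_J\approx-g^2m_0/h$. The relative error tends to zero for $h\to\infty$, and also for $U\to0$ at any fixed gate potential.

\subsection{Dynamical regimes}

For $\te>0$, we recover Eq.~\eqref{eq:free} as $U\to0$. The bound $\chi\le1/\te$ shows that the repulsion can only slow down the oscillation.

At $\te=0$, where Eq.~\eqref{eq:free} diverges, the frequency is finite:
\begin{equation}
\Omega_J=-\frac{g^2(1+\delta)}{(Uh^2)^{1/3}},\qquad
\delta^2\le\frac{4m_0^2+1}{8m_0^4},
\end{equation}
with $m_0=(h/U)^{1/3}$.

For $\te<0$, the frequency remains negative, because $\chi>0$. For small $U$ it behaves as $-(g^2/h)\sqrt{|\te|/U}$, in contrast to the positive value \eqref{eq:free}. Thus the limits $U\to0$ and $g\to0$ do not commute, and regime II is unstable against every repulsion. The gate still controls the size of the current, but it no longer reverses its direction.

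One can picture the instability as a collision of two condensate atoms on the dot. One atom drops into the bound state below the continuum and the other carries the energy away. The proof does not rely on this picture.

\section{Long-time limit}
\label{sec:long}

Let $H_*=1+n^2+H_f$ and $\xi_t=e^{-itH(z)}\xi$. In this section we prove that
\begin{equation}
\lim_{T\to\infty}\sup_\xi\frac1T\int_0^T
\frac{|\av{\xi_t,[d-m(z)]\xi_t}|}{\av{\xi,H_*\xi}}\,dt=0,
\label{eq:relax}
\end{equation}
uniformly for $z$ in compact subsets of $\mathbb C\setminus\{0\}$. The supremum runs over all nonzero vectors of finite energy. By gauge invariance we take $z=h>0$, and we write $H=H(h)$.

\subsection{Stationary states}

Long-time limits need not lie in Fock space, since they may contain infinitely many soft bosons. In appendix~\ref{app:space} we therefore construct a Hilbert space $\mathcal K$ in which every sequence of approximate eigenvectors of $H$ with bounded energy defines a true eigenvector. On the smooth vectors of $\mathcal K$, the operators $d$, $a(f)$, $a(\omega)$ and $H_f$ obey their usual commutation relations.

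Part of the energy of such a sequence may have escaped to infinity. Accordingly,
\begin{equation}
H=\Hl+H_\infty .
\end{equation}
Here $\Hl$ is obtained from $H$ by replacing $H_f$ with the form $\int\omega\av{a(\omega)\,\cdot\,,a(\omega)\,\cdot\,}d\omega$. The operator $H_\infty\ge0$ commutes with $H$, $d$, $a(f)$ and their adjoints.

We will show that every normalized eigenvector $\psi\in\mathcal K$ of $H$ satisfies
\begin{equation}
\av{\psi,\Hl\psi}\le e(h).
\label{eq:ground}
\end{equation}
In particular, $H$ has no excited eigenvalue in Fock space.

Let $H\psi=E\psi$ and $L=H-E$. This operator is bounded below. Let $\mathcal K_+$ be its spectral subspace for $[0,\infty)$. For $0\le\tau_1\le\dots\le\tau_p$ we define
\begin{equation}
w(\tau_1,\dots,\tau_p)=e^{-\tau_1L}d\,e^{-(\tau_2-\tau_1)L}d\cdots d\,\psi ,
\end{equation}
and we extend $w$ symmetrically to unordered arguments. For $p=0$ we set $w=\psi$.

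\subsection{Analysis in the complex plane}
\label{sec:complex}

We first show that all $w(\tau)$ lie in $\mathcal K_+$. In words, removing particles from the dot cannot lower the energy of a stationary state.

Let $\psi_p(\omega)=a(\omega_1)\cdots a(\omega_p)\psi$. The relation $a(\omega)L=(L+\omega)a(\omega)-v(\omega)d$ gives
\begin{equation}
\Big(L+\sum_i\omega_i\Big)\psi_p=\sum_iv(\omega_i)\,d\,\psi_{p-1}(\hat\omega_i),
\label{eq:pull}
\end{equation}
where $\hat\omega_i$ means that $\omega_i$ is omitted. We project onto the cyclic subspace of $L$ generated by an arbitrary vector. Then $L$ becomes multiplication by a real variable $\nu$, and vectors become functions of $\nu$.

For $p=1$, the function $v(\omega)(d\psi)_\nu/(\nu+\omega)$ must be locally square integrable in $\omega>0$. Since $v>0$, this forces $(d\psi)_\nu=0$ for almost all $\nu<0$. Hence $d\psi\in\mathcal K_+$ and
\begin{equation}
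a(\omega)\psi=v(\omega)(L+\omega)^{-1}d\psi .
\label{eq:one}
\end{equation}
The same commutation relation yields
\begin{align*}
a(\omega)e^{-\tau L}={}&e^{-\tau(L+\omega)}a(\omega)\\
&+v(\omega)\int_0^\tau e^{-\sigma(L+\omega)}d\,e^{-(\tau-\sigma)L}d\sigma .
\end{align*}
Moving $a(\omega)$ to the right through $w$ and using Eq.~\eqref{eq:one}, we obtain
\begin{equation}
a(\omega)w(\tau)=v(\omega)\int_0^\infty e^{-\omega\sigma}w(\sigma,\tau)\,d\sigma .
\label{eq:insert}
\end{equation}

Now suppose that all $w$ with fewer than $p$ arguments lie in $\mathcal K_+$. On this subspace $e^{-\tau L}$ is a contraction in every graph norm of $H$. These vectors are therefore bounded in all graph norms, uniformly in $\tau$. The same holds for $w$ with $p$ arguments if one of them is zero. By Eq.~\eqref{eq:insert}, the right side of Eq.~\eqref{eq:pull} equals $\prod_iv(\omega_i)\,\Phi(\omega)$, where
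\begin{equation}
\Phi(\omega)=\int_{\min\tau_i=0}e^{-\omega\cdot\tau}w(\tau)\,d\tau .
\end{equation}
The integral runs over the $p$ faces of the positive orthant.

For almost every $\nu$, Minkowski's inequality shows that $\Phi_\nu$ converges absolutely and is analytic for $\re\omega_i>0$. If $\nu<0$, local square integrability of $\psi_p$ forces $\Phi_\nu$ to vanish for positive $\omega_i$ with $\sum\omega_i=|\nu|$. By analyticity it also vanishes at
\[
\omega_i=|\nu|/p+ik_i,\qquad k_i\in\mathbb R,\quad \sum_ik_i=0 .
\]
The faces can be identified with $\mathbb R^p/\mathbb R(1,\dots,1)$. At these frequencies, $\Phi_\nu$ is the Fourier transform on this space of the integrable function $e^{-|\nu|\sum\tau_i/p}w_\nu(\tau)$. Thus $w_\nu$ vanishes almost everywhere on the faces. By continuity, $w(\tau)\in\mathcal K_+$ on the faces. Applying $e^{-\sigma L}$ gives all other $\tau$ and completes the induction.

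\subsection{Reduction to a coherent state}

The repulsion turns this property into the bound
\begin{equation}
\|w(\tau_1,\dots,\tau_p)\|\le M^p\|\psi\|,
\label{eq:M}
\end{equation}
where $M$ is the positive root of $UM^3+(\te-U)M=h$. We derive it in appendix~\ref{app:bound}.

Fix a number $E'$, and suppose that the space
\[
\mathcal N=\ker L\cap\mathrm{Ran}\,\mathbf 1(H_\infty\le E-E')
\]
is not zero. Let $\mathcal M$ be the closure, in all graph norms, of the span of the vectors $w(\tau)$ built from $\psi\in\mathcal N$. It is contained in $\mathcal K_+$. It is invariant under $d$, $e^{-\tau L}$ and $H_\infty$, hence under $L$ and $\Hl$. By Eq.~\eqref{eq:insert}, it is also invariant under $a(f)$.

For $\xi$ in the span, $\|H_\infty^k\xi\|\le C_\xi(E-E')^k$ for all $k$, since $H_\infty$ commutes with $d$ and $L$. So $H_\infty\le E-E'$ on $\mathcal M$, and
\begin{equation}
\av{\xi,\Hl\xi}\ge E'\|\xi\|^2\qquad(\xi\in\mathcal M).
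\label{eq:lower}
\end{equation}

Equation~\eqref{eq:M} lets us treat the annihilators as commuting bounded operators. In appendix~\ref{app:coherent} we use this to find unit vectors in $\mathcal M$ whose local expectation values converge to those of a coherent state $|\zeta\rangle$. Its amplitudes are $\zeta_d$ on the dot and $\zeta(\omega)$ in the continuum, with $|\zeta(\omega)|\le Mv/\omega$.

We realize $|\zeta\rangle$ as the vacuum of a Fock space with operators $\hat d$, $\hat a$, by setting $d=\hat d+\zeta_d$ and $a=\hat a+\zeta$. Let $H_\zeta$ be the Hamiltonian after this substitution. It is well defined because $\int\omega|\zeta|^2<\infty$. Let $\mathcal V$ be the smallest linear space that contains $|\zeta\rangle$ and is invariant under $d$, $a(f)$ and $H_\zeta$. Its elements have finite particle number. Equation~\eqref{eq:lower} passes to the limit and gives
\begin{equation}
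\av{\xi,H_\zeta\xi}\ge E'\|\xi\|^2\qquad(\xi\in\mathcal V).
\label{eq:V}
\end{equation}

\subsection{Role of the interaction and the drive}

We now deduce $E'\le e(h)$ from Eq.~\eqref{eq:V}. Since
\[
[d,H_\zeta]=\epsilon d+Ud^\dagger d^2-B
\]
and $U\ne0$, the space $\mathcal V$ is invariant under $d^\dagger d^2=nd$.

\emph{Case $\zeta_d\neq0$.} Each vector of $\mathcal V$ is annihilated by a power of $\hat d$. Hence $d=\zeta_d+\hat d$ has an inverse on $\mathcal V$, given by a terminating geometric series. It follows that $d^\dagger=(d^\dagger d^2)d^{-2}$ preserves $\mathcal V$. Successive commutators with $H_\zeta$ show the same for $a^\dagger(v)$, $a^\dagger(\omega v)$, and so on.

The functions $\omega^kv$ span a dense subspace of $L^2((1+\omega)d\omega)$. Indeed, if $f$ is orthogonal to all of them, then by Eq.~\eqref{eq:assume} the Laplace transform of $(1+\omega)\bar fv$ is analytic near zero and has vanishing Taylor series. So $\mathcal V$ contains a form core of $H_\zeta$, and $E'\le\inf\mathrm{spec}\,H_\zeta$.

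A unitary displacement removes $\zeta_d$ and the part of $\zeta$ with $\omega>\sigma$. What remains differs from $H$ by a form bounded by $C(\int_0^\sigma\omega|\zeta|^2)^{1/2}H_*$. Letting $\sigma\to0$ gives $E'\le e(h)$.

\emph{Case $\zeta_d=0$.} Let $K$ be the one-particle Hamiltonian of the dot and the continuum, and let $f_d$ be the dot orbital. Then $H_\zeta$ is the sum of the second quantization of $K$, the interaction, a constant, and a source. The source creates and annihilates the orbital $q$ with components
\[
q_d=-h-\av{v,\zeta},\qquad q(\omega)=\omega\zeta(\omega).
\]
Since $h\ne0$, we have $q\ne0$. The vectors $K^kf_d$ span a dense subspace, so there is a smallest $r\ge0$ with $\av{q,K^rf_d}\neq0$. We claim that for every $j$
\begin{equation}
\av{\zeta|H_\zeta^{j(r+1)}d^{\dagger j}|\zeta}
=\frac{[j(r+1)]!}{[(r+1)!]^j}\av{q,K^rf_d}^j .
\label{eq:count}
\end{equation}

To see this, expand in products of the orbitals $K^kf_d$ and $K^kq$. Give $K^kf_d$ the weight $r+1-k$ if $k\le r$, and give all other orbitals the weight one. The operator $K$ lowers the total weight by at most one. The source can only annihilate orbitals of weight one. The interaction replaces two orbitals by $f_d$, which has the largest weight, so it never lowers the total. Going from weight $j(r+1)$ to zero in $j(r+1)$ steps thus requires that each of the $j$ particles be acted on $r$ times by $K$ and then annihilated. This gives Eq.~\eqref{eq:count}.

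Hence $d^jH_\zeta^{j(r+1)}|\zeta\rangle\ne0$, and $\mathcal V$ contains vectors $\xi=\sum_{l\le N}|l\rangle\otimes\xi_l$ with $\xi_N\ne0$ and arbitrarily large $N$. Here $|l\rangle$ are the number states of the dot. For $2l\le N$, the operator
\[
d^{\dagger l}d^N=[nd]\,[(n-2)d]\cdots[(n-2l+2)d]\,d^{N-2l}
\]
preserves $\mathcal V$. It maps $\xi$ to a nonzero multiple of $|l\rangle\otimes\xi_N$. Suitable annihilators $\hat a(f)$ then reduce $\xi_N$ to the vacuum.

So $d^{\dagger l}|\zeta\rangle\in\mathcal V$ for all $l$. Combinations of these vectors converge, with all moments of $n$, to the coherent state with dot amplitude one and the same $\zeta(\omega)$. Equation~\eqref{eq:V} therefore also holds on the space generated by that state, and the first case applies.

We conclude that $\mathcal N=\{0\}$ whenever $E'>e(h)$. This means $H_\infty\ge E-e(h)$ on $\ker L$, which is Eq.~\eqref{eq:ground}.

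\subsection{Relaxation of the dot amplitude}

Let $\Pi$ project onto the step functions of a finite partition of $[\sigma,1/\sigma]$. Define $H^\Pi$ by replacing $\omega$ with $\Pi\omega\Pi$ and $v$ with $\Pi v$ in $H$. Its expectation value in a Fock state is the energy of the state obtained by resetting all other modes to the vacuum. Hence $H^\Pi(z)\ge e(|z|)$ for all $z$. In particular, $F=H^\Pi(h)-e(h)\ge0$.

By Eqs.~\eqref{eq:one} and \eqref{eq:M}, the functions $a(\omega)\psi$ are bounded by $Mv/\omega$ and are equicontinuous on compact sets, uniformly over all normalized eigenvectors in $\mathcal K$. Given a small $\delta>0$, we can thus choose $\Pi$ such that $\av{H^\Pi}\le\av{\Hl}+\delta$ in all of them. By Eq.~\eqref{eq:ground}, they satisfy $\av F\le\delta$.

Fix an energy $\Lambda$. If $T$ is large, then $\av F\le2\delta$ for every unit Fock vector whose spectral support lies below $\Lambda$ and within an interval of length $2/T$. Otherwise a sequence of counterexamples would define an eigenvector in $\mathcal K$ with $\av F\ge2\delta$.

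Now let $\xi$ be any unit vector with spectral support below $\Lambda$, and put $\xi^E=\sqrt{T/2}\,\mathbf 1(|H-E|\le1/T)\xi$. Then $\int\|\xi^E\|^2dE=1$, and Plancherel's theorem gives
\[
\int\frac{T\sin^2(t/T)}{\pi t^2}\av{\xi_t,F\xi_t}\,dt
=\int\av{\xi^E,F\xi^E}\,dE\le2\delta .
\]
The kernel exceeds $1/(5T)$ on $[0,T]$. So the average of $\av F$ over this interval is at most $10\delta$.

For small complex $y$, the inequality $H^\Pi(h+y)\ge e(|h+y|)$ gives
\[
2\re\big[\bar y\,(\av d-m)\big]\le\av F+C|y|^2 .
\]
Taking $|y|=\sqrt\delta$ with a suitable phase at each time, we find that the average of $|\av d-m|$ is $O(\sqrt\delta)$.

For a general vector, the part above $\Lambda$ changes this average by at most $C\Lambda^{-1/2}\av{\xi,H_*\xi}$. This proves Eq.~\eqref{eq:relax} at fixed $h$. At fixed $T$, the supremum in Eq.~\eqref{eq:relax} is continuous in $h$ by Duhamel's formula. Longer intervals can be cut into pieces of length $T$, and $\av{H_*}$ grows at most by a constant factor during the evolution. A finite covering then gives the uniformity in $z$.

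\section{Conclusions}

The slow Josephson current through a bosonic quantum dot is stable against an arbitrary repulsion on the dot. In the thermodynamic limit it is determined by one equilibrium quantity, the ground-state energy of the driven dot. This gives a single formula for all gate potentials. It reduces to the result of Ref.~\cite{ESB} for weak repulsion in regime I, stays finite at the critical point, and shows that regime II does not survive the interaction.

The result has limits. The proof gives no convergence rate, so it does not say how large a system must be before regime II disappears at a given small $U$. It also assumes initially empty, non-interacting excited modes and a drive that does not pass through zero. Estimating the relaxation time would be the natural next step.

\appendix

\section{Ground-state energy of the driven dot}
\label{app:energy}

Completing the square in $a(\omega)$ gives
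\begin{equation}
H(h)\ge\te\,n+\tfrac U2n(n-1)-h(d+d^\dagger).
\label{eq:square}
\end{equation}
Hence $e(h)\ge-C(1+h^{4/3})$.

\subsection{Analyticity}

Let $Z_\beta(h)=\av{0|e^{-\beta H(h)}|0}$, where $|0\rangle$ is the vacuum. In the particle representation, all terms of the Dyson expansion in the tunneling and the drive are nonnegative. So $Z_\beta$ is an even power series in $h$ with nonnegative coefficients. As it is bounded by $e^{-\beta e(h)}$ for $h>0$, it is entire and of order at most $4/3$.

For $h>0$, the expansion also shows that $\xi_0=e^{-H}|0\rangle$ is positive almost everywhere, since particles can be created on the dot and moved to any modes. Vectors with $|\xi|\le C\xi_0$ are therefore dense. They obey $\av{\xi,e^{-\beta H}\xi}\le C^2Z_{\beta+2}$. It follows that
\begin{equation}
e(h)=-\lim_{\beta\to\infty}\beta^{-1}\ln Z_\beta(h).
\label{eq:logZ}
\end{equation}

Next we show that $Z_\beta(h)\ne0$ for $\re h>0$, following the method of Refs.~\cite{LS,BB}. With $\tau=\beta/J$, $Z_\beta$ is the limit for $J\to\infty$ of the vacuum expectation value of
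\[
\big[e^{\tau hd}\,e^{-\tau Un(n-1)/2}\,\Gamma(e^{-\tau K})\,(1+\tau hd^\dagger)\big]^J ,
\]
where $\Gamma(\cdot)$ denotes second quantization. Each Taylor coefficient in $h$ converges by Trotter's formula at finite particle number. The coefficients are nonnegative and dominated by those for $U=0$, whose series is bounded by $e^{C_\beta|h|^2}$. The convergence is therefore locally uniform.

In the Bargmann representation, states are polynomials $P(y)$, with $d^\dagger=y_d$ and $d=\partial/\partial y_d$. Consider the set where $\re y_d>0$ and $\re y(\omega)\ge0$. Each factor above preserves the absence of zeros on this set:
\begin{itemize}
\item The function $1+\tau hy_d$ has no zero there.
\item The factor $e^{\tau hd}$ shifts $y_d$ by $\tau h$.
\item The third factor substitutes $y\to e^{-\tau K}y$. This map preserves positivity and has a positive dot-dot element.
\item For a zero-free $P$ we have $\re(\partial_{y_d}P/P)\ge0$. Thus $(c+n)P=y_dP\,(c/y_d+\partial_{y_d}P/P)$ is zero-free for $c>0$. A real exponential of $n$ only rescales $y_d$. Finally, $e^{-\gamma n^2}$ is the limit of $[(1+n/c)e^{-n/c}]^k$ with $c=\sqrt{k/2\gamma}$, so Hurwitz's theorem covers the interaction.
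\end{itemize}
The last shift and the vacuum projection evaluate the polynomial at the point $(\tau h,0)$ of the set. Hurwitz's theorem and $Z_\beta(0)=1$ now give the claim.

By Hadamard's theorem, $Z_\beta=\prod_k(1+h^2/r_k)$ with $r_k>0$. Thus
\[
\chi_\beta=\frac1\beta\frac{d\ln Z_\beta}{d(h^2)}=\frac1\beta\sum_k\frac1{h^2+r_k}.
\]
For $h>0$ we have $h^2\chi_\beta\le\beta^{-1}\ln Z_\beta\le-e(h)$. So the $\chi_\beta$ form a normal family for $h^2\in\mathbb C\setminus(-\infty,0]$. By Eq.~\eqref{eq:logZ}, $e$ is analytic and $\chi_\beta\to\chi$.

The limit $\chi$ is nonnegative and non-increasing. It is not identically zero, because $e(h)\to-\infty$ for $h\to\infty$. Being analytic, it is positive. If $\te>0$, then $e(0)=0$, and Eq.~\eqref{eq:square} gives $h^2\chi\le-e(h)\le h^2/\te$.

\subsection{Error of the cubic equation}

Coherent trial states with amplitudes $m_0$ and $m_0v/\omega$, cut off at small $\omega$, give $e(h)\le-hm_0-Um_0^4/2$. Along a minimizing sequence we have $\av d\to m$, by the variational principle and the differentiability of $e$. Let $Y$ be a limit point of $\av n$, so that $Y\ge m^2$.

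We insert $\av{n^2}\ge\av n^2$ and $\te=h/m_0-Um_0^2$ into Eq.~\eqref{eq:square} and compare with the upper bound. This gives
\[
\frac h{m_0}(Y-2mm_0+m_0^2)\le\frac U2\big[Y-(Y-m_0^2)^2\big].
\]
The left side is at least $h(m-m_0)^2/m_0$. The right side is at most $U(m_0^2+1/4)/2$. This is Eq.~\eqref{eq:error}.

\section{Construction of the space $\mathcal K$}
\label{app:space}

Throughout, test functions $f$ satisfy $\int(\omega^{-1}+\omega^k)|f|^2<\infty$ for all $k\ge0$. Examples are $v$, $\omega\zeta$, and the step functions used above.

We say that $A$ has order $r$ if $H_*^kAH_*^{-k-r}$ is bounded for all $k\ge0$. The operators $d$ and $d^\dagger$ have order $1/4$. The operators $a(f)$ and $a^\dagger(f)$ have order $1/2$, by $\|a(f)\xi\|\le\|f/\sqrt\omega\|\,\|H_f^{1/2}\xi\|$ and $[a(f),H_f]=a(\omega f)$. Thus $H-H_f-Un^2/2$ has order $3/4$. Consequently $H$ is self-adjoint and bounded below. For large $c$, the graph norms $\|(H+c)^k\xi\|$ are equivalent to $\|H_*^k\xi\|$.

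Consider all sequences $(\xi_j)$ in Fock space that are bounded in every graph norm. We give them the scalar product $\lim_j\av{\xi_j,\xi_j'}$, taken along a fixed free ultrafilter. Dividing by null sequences and completing gives $\mathcal K$. Since $\|H^k\xi\|^2\le\|\xi\|\,\|H^{2k}\xi\|$, null sequences are null in every graph norm. So $d$, $a(f)$, their adjoints and $H_f$ act termwise.

The operator $H+c\ge1$ maps the space of sequences onto itself. Hence $H$ is essentially self-adjoint there, and this space is a core for all its powers. All operators, estimates and commutation relations extend by continuity to the smooth vectors $\bigcap_k\mathrm{Dom}\,H^k$ of $\mathcal K$.

For a finite orthonormal family $f_i$, the Fock-space bound
\[
\sum_i\|H_*^ka(\sqrt\omega f_i)\xi\|^2\le\av{\xi,H_*^{2k}H_f\xi}
\]
passes to $\mathcal K$. The map $f\mapsto a(\sqrt\omega f)\xi$ is therefore Hilbert-Schmidt in every graph norm. Its kernel defines smooth vectors $a(\omega)\xi$ for almost all $\omega$, with
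\[
\int\omega\|a(\omega)\xi\|^2d\omega\le\av{\xi,H_f\xi}.
\]
The commutation relations hold for almost every $\omega$, because they hold after smearing. Iteration gives the locally square-integrable kernels $\psi_p$.

Finally, define
\[
Q(\xi,\xi')=\av{\xi,H_f\xi'}-\int\omega\av{a(\omega)\xi,a(\omega)\xi'}d\omega .
\]
This form is nonnegative and bounded by $C(H+c)$. Its two terms have the same commutators with $d$, $a(f)$, their adjoints and $H_f$. Thus $Q(A^\dagger\xi,\xi')=Q(\xi,A\xi')$ for every polynomial $A$ in these operators, including $H$. So $Q$ is the form of $H_\infty=Q_0(H+c)$, where $Q_0\ge0$ is bounded and commutes with $H$. The operator $H_\infty$ preserves smooth vectors and commutes with every such $A$.

\section{Bound on the amplitudes}
\label{app:bound}

Let $\|\psi\|=1$ and $G_p=\sup_\tau\|w(\tau_1,\dots,\tau_p)\|$. These numbers are finite by Sec.~\ref{sec:complex}. We show that $G_{p+1}\le MG_p$. If $G_p=0$, this is trivial, so we assume $G_p>0$.

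For $1\le k\le p+1$, let $\xi=e^{-\sigma L}w(\tau')$, where $\tau'$ has $p+1-k$ entries and the smallest of them is zero. For $k=p+1$ this means $\xi=\psi$. Put $\rho_k(\sigma)=\|d^k\xi\|^2$. We use
\begin{align*}
d^kL={}&\big[L+k\epsilon+\tfrac U2k(k-1)+Ukn\big]d^k-kBd^{k-1}.
\end{align*}
Since $d^k\xi\in\mathcal K_+$, it follows that
\[
\rho_k'\le-2k\big[\epsilon\rho_k+U\|d^{k+1}\xi\|^2-\sqrt{\rho_k}\,\|Bd^{k-1}\xi\|\big].
\]
The vector $d^{k-1}\xi$ is a $w$ with $p$ arguments. Equation~\eqref{eq:insert} and the Cauchy-Schwarz inequality for $n$ give
\begin{align*}
\|Bd^{k-1}\xi\|&\le hG_p+\ec G_{p+1},\\
\|d^{k+1}\xi\|^2&\ge\rho_k^2/G_p^2-\rho_k .
\end{align*}
Thus $\rho_k'\le-2k\sqrt{\rho_k}\,P(\sqrt{\rho_k})$, with
\[
P(y)=Uy^3/G_p^2+(\epsilon-U)y-hG_p-\ec G_{p+1}.
\]
For $y>0$, this polynomial has one root $y_*$, and it is positive beyond that root.

The function $\rho_{p+1}$ is constant, so $\rho_{p+1}\le y_*^2$. For $k\le p$, the initial value $\rho_k(0)$ is a value of some $\rho_{k+1}$. The differential inequality prevents $\rho_k$ from rising above $y_*^2$. By downward induction, $\rho_1\le y_*^2$.

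Every $w$ with $p+1$ arguments is obtained by applying the contraction $e^{-\tau L}$ to a vector of the type $k=1$. Hence $G_{p+1}\le y_*$, that is, $P(G_{p+1})\le0$. For $r=G_{p+1}/G_p$ this reads $Ur^3+(\te-U)r\le h$, so $r\le M$.

\section{Derivation of the coherent state}
\label{app:coherent}

Fix a unit vector $\psi\in\mathcal N$. We introduce commuting symbols $D(\varrho)$ that depend linearly on a measure $\varrho\in\mathbb C\delta_0\oplus L^1(0,\infty)$. The total variation of $\varrho$ is denoted by $\|\varrho\|$. To a polynomial $P$ in these symbols we assign a vector $w[P]\in\mathcal M$, by linear extension of
\[
w[D(\varrho_1)\cdots D(\varrho_p)]=\int w(\tau)\,\varrho_1(d\tau_1)\cdots\varrho_p(d\tau_p).
\]
Then $d$ acts as multiplication by $D(\delta_0)$. By Eq.~\eqref{eq:insert}, $a(\omega)$ acts as multiplication by $v(\omega)D(\varrho_\omega)$, where $\varrho_\omega=e^{-\omega\tau}d\tau$ has norm $1/\omega$.

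Let $\|P\|_D$ be the supremum of $\|w[AP]\|$ over all products $A$, possibly empty, of symbols with $\|\varrho\|\le1/M$. This seminorm is finite by Eq.~\eqref{eq:M}, and $\|1\|_D=1$. Multiplication by $D(\varrho)$ has norm at most $M\|\varrho\|$.

Finitely many commuting bounded operators on a nonzero complex Banach space have a nonempty joint approximate point spectrum \cite{SZ}. We apply this to the completion with respect to $\|\cdot\|_D$, and use a diagonal argument over a countable dense set of measures. This yields polynomials $P_j$ with $\|P_j\|_D=1$ and numbers $c(\varrho)$ with $|c(\varrho)|\le M\|\varrho\|$, such that
\[
\|[D(\varrho)-c(\varrho)]P_j\|_D\to0\quad\text{for all }\varrho .
\]
Multiplying $P_j$ by a suitable product $A$ preserves this limit and achieves $\|P_j\|_D\le1$ and $\|w[P_j]\|\ge1/2$.

Let $\xi_j$ be the normalized vector $w[P_j]$, and put $\zeta_d=c(\delta_0)$ and $\zeta(\omega)=v(\omega)c(\varrho_\omega)$. Then
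\[
\Big\|\Big[d^k\prod_{i=1}^pa(\omega_i)-\zeta_d^k\prod_{i=1}^p\zeta(\omega_i)\Big]\xi_j\Big\|\to0
\]
at every point $(\omega_1,\dots,\omega_p)$. The norm is bounded by $4M^{k+p}\prod_iv(\omega_i)/\omega_i$.

Now let $A$ be a polynomial in $d$, $a(f)$ and $\Hl$. By Eq.~\eqref{eq:lower}, $\av{A\xi_j,(\Hl-E')A\xi_j}\ge0$. Normal ordering turns this expression into finitely many integrals of scalar products of vectors $d^k\prod_ia(\omega_i)\xi_j$. The coefficients are those of Fock space, since only the commutation relations enter.

Each frequency is either integrated against a test function, or it is shared by both vectors and carries a factor $\omega^l$ with $l\ge1$. The integrals $\int|f|v/\omega$ and $\int\omega^{l-2}v^2$ are finite. Dominated convergence therefore replaces every annihilator by its amplitude. The result is $\av{\zeta|A^\dagger(H_\zeta-E')A|\zeta}\ge0$, which is Eq.~\eqref{eq:V}.

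\section{Derivation of the Josephson equations}
\label{app:JE}

The total particle number is conserved. So all moments of $\hat x_\alpha^\dagger\hat x_\alpha$ are bounded uniformly in $t$ and $g\le1$. Energy conservation and $U>0$ then give $\av{\Psi_t,H_*\Psi_t}\le C$.

We expand in coherent states of the two condensate modes,
\[
\Psi(x)=(\pi g^2)^{-1}\av{x/g|\Psi},\qquad x\in\mathbb C^2 .
\]
This is an isometry into the square-integrable functions of $x$ with values in the Fock space of the dot and the continuum. Under it, $\hat x_\alpha^\dagger$ becomes multiplication by $\bar x_\alpha$. The operator $\hat x_\alpha$ becomes multiplication by $x_\alpha$, up to an error of norm $g\|\Psi\|$.

Choose $r_0>0$ such that the compact tube
\[
\mathcal B=\{x:\ |x-x(s)|^2\le r_0\ \text{for some }s\in[0,s_1]\}
\]
avoids $z=\theta\cdot x=0$. In the $L^2$ norm on $\mathcal B$, the Schr\"odinger equation becomes
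\begin{equation}
i\partial_t\Psi_t(x)=[H(z)+W(x)]\Psi_t(x)+O(g),
\label{eq:fibre}
\end{equation}
uniformly in $t$. Define
\[
\Delta(t)=\int_{\mathcal B}\big|\av{\Psi_t(x),[d-m(z)]\Psi_t(x)}\big|\,d^4x .
\]
On a time interval of length $T$, dropping the error term in Eq.~\eqref{eq:fibre} changes $\Delta$ by $O(gT)$. Here we use that $d$ and $d^\dagger$ are bounded relative to $H_*^{1/2}$. The number $W(x)$ only contributes a phase. We can thus apply Eq.~\eqref{eq:relax} for each $x$ and integrate over $\mathcal B$. Cutting $[0,s_1/g^2]$ into such intervals, and letting first $g\to0$ and then $T\to\infty$, gives
\begin{equation}
\int_0^{s_1}\Delta(s/g^2)\,ds\to0 .
\label{eq:Delta}
\end{equation}

Let $\vartheta(r)$ be smooth and non-decreasing, equal to $r$ for $r\le r_0/2$, and constant for $r\ge r_0$. Put $\varphi(x,s)=\vartheta(|x-x(s)|^2)$ and
\[
\mathcal D(s)=\int\varphi\,\|\Psi_t(x)\|^2d^4x=\av{\Psi_t,T_\varphi\Psi_t}.
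\]
Here $T_\varphi$ is the operator with anti-normal symbol $\varphi$. It satisfies
\[
[\hat x_\alpha,T_\varphi]=g^2T_{\bar\partial_\alpha\varphi},\qquad
[T_\varphi,\hat x_\alpha^\dagger]=g^2T_{\partial_\alpha\varphi},
\]
where $\partial_\alpha=\partial/\partial x_\alpha$. Let $X(x)$ be the vector field $dx/ds$ of Eq.~\eqref{eq:JE}. Evaluating the commutator of $T_\varphi$ with $H_{\rm tot}$, we obtain
\begin{align*}
\frac{d\mathcal D}{ds}={}&\int\big[\partial_s\varphi+2\re(X\cdot\partial\varphi)\big]\|\Psi_t(x)\|^2d^4x\\
&+2\re\int i\,\theta\cdot\partial\varphi\,\av{\Psi_t(x),[d-m(z)]\Psi_t(x)}\,d^4x\\
&+O(g).
\end{align*}
The bracket in the first line equals
\[
2\vartheta'\,\re\big\{\overline{[x-x(s)]}\cdot[X(x)-X(x(s))]\big\}.
\]
It is at most $C\varphi$, because $X$ is Lipschitz continuous on $\mathcal B$. Hence $d\mathcal D/ds\le C(\mathcal D+\Delta+g)$.

Initially, $\mathcal D(0)=O(g^2)$. Gronwall's inequality and Eq.~\eqref{eq:Delta} give $\mathcal D\to0$, uniformly on $[0,s_1]$. Since the fourth moments of $x$ are bounded, Eq.~\eqref{eq:main1} follows.

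Finally, Eqs.~\eqref{eq:I} and \eqref{eq:main1} give
\[
I=-2\theta_R\,\im[\bar x_R(s)\av d]+o(1).
\]
Splitting the integral for $\av d$ into $\mathcal B$ and its complement shows that $|\av d-m(z(s))|\le\Delta+C\sqrt{\mathcal D}$. Since $-2\theta_R\,\im[\bar x_R\,m(z)]=I_J$, Eq.~\eqref{eq:Delta} proves Eq.~\eqref{eq:main2}.

\end{document}
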